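\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathsf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\tower}{tower}
\setenumerate[0]{label=(\roman*), ref=\roman*}

\begin{document}

\title[Tower-type bounds for popular differences in sparse sets]{Tower-type bounds for \\ popular differences in sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green proved that if $\beta<\alpha^3$ and $N\ge N_0(\alpha,\beta)$, then every $A\subset[N]$ with $|A|\ge\alpha N$ contains at least $\beta N$ three-term arithmetic progressions with the same nonzero common difference. Fox, Pham and Zhao showed that $N_0$ is of tower type when $\beta$ is extremely close to $\alpha^3$.

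We show that towers are needed for every polynomial bound. For example, $N_0(\alpha,\alpha^{100})$ is a tower of twos of height at least $c\sqrt{\log(1/\alpha)}$. For all $\beta\le\alpha^3/2$ we prove an asymptotic formula for the height, in terms of the least number of progressions in a set of given density. It implies that the height of $N_0(1/N,1/N^4)$ has order $\log N/\log(N/r_3(N))$. Finding the order of this height is therefore equivalent to finding the true bound in Roth's theorem, up to a constant factor in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $r_3(N)$ be the size of the largest subset of $[N]:=\{1,\dots,N\}$ with no nontrivial three-term arithmetic progression. Roth \cite{Roth} proved that $r_3(N)=o(N)$, and the rate of decay has been studied ever since. For large $N$ we have
\begin{equation}\label{eq:r3}
N\exp\big(-C(\log N)^{1/2}\big)\le r_3(N)\le N\exp\big(-c(\log N)^{1/9}\big).
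\end{equation}
The lower bound is due to Behrend \cite{Behrend}, and its constant was improved by Elsholtz, Hunter, Proske and Sauermann \cite{EHPS}. The upper bound is the refinement by Bloom and Sisask \cite{BS} of the breakthrough of Kelley and Meka \cite{KM}.

Varnavides \cite{Var} deduced from Roth's theorem that a set of density $\alpha$ contains a positive proportion of all three-term progressions. Behrend's construction shows that this proportion can be as small as $\alpha^{c\log(1/\alpha)}$, far below the value $\alpha^3$ for a random set. Using his arithmetic regularity lemma, Green showed that the random value is nevertheless almost attained by some individual difference. Call an integer $d$ \emph{$\beta$-popular} for $A\subset[N]$ if $x,x+d,x+2d\in A$ for at least $\beta N$ integers $x$.

\begin{theorem}[Green \cite{Green}]
For $0<\beta<\alpha^3$ there is a least positive integer $N_0(\alpha,\beta)$ such that, for $N\ge N_0(\alpha,\beta)$, every $A\subset[N]$ with $|A|\ge\alpha N$ has a nonzero $\beta$-popular difference.
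\end{theorem}

Like most applications of regularity lemmas, this came with a tower-type bound. Fox, Pham and Zhao \cite{FPZ} proved that the tower is real. Writing $\epsilon=\alpha^3-\beta$, they showed that $N_0(\alpha,\beta)$ is at most a tower of twos of height $O(\log(1/\epsilon))$, and that this is tight when $\alpha$ is small and $\epsilon\le\alpha^{12}$.

That lower bound concerns a very precise form of Green's theorem. It leaves open the possibility that the tower is only the price of precision, and that $\beta=\alpha^3/2$, or at least $\beta=\alpha^{100}$, can be had with reasonable bounds. In $\FF_p^n$ with $p$ fixed, a polynomial bound is indeed cheap. By the polynomial removal lemma of Fox and Lov\'asz \cite{FL}, dimension $O(\log(1/\alpha))$ suffices for $\beta=\alpha^{C_p}/2$. Fox and Pham \cite{FPI,FPII} determined the order of the tower height in that setting for $p\ge19$. It is $\Theta_p(\log\log(1/\alpha))$ for $\beta=\alpha^3/2$. For $\beta=\alpha^{3+z}$ with $z>0$ fixed, a tower of bounded height with $1/\alpha$ on top suffices.

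We show that the integers behave quite differently. No polynomial bound is cheap, and the height of the tower is governed by $r_3$.

\begin{theorem}\label{th:poly}
Fix $z>0$, and let $M=\lfloor1/\alpha\rfloor$. As $\alpha\to0$, the number $N_0(\alpha,\alpha^{3+z})$ is a tower of twos of height
\[
\Theta_z\left(\frac{\log M}{\log(M/r_3(M))}\right).
\]
\end{theorem}

Let $\log^*x$ denote the least height of a tower of twos that is at least $x$. Theorem~\ref{th:poly} can be read in reverse as
\[
r_3(N)=N\exp\left(-\Theta\left(\frac{\log N}{\log^*N_0(1/N,1/N^4)}\right)\right).
\]
In particular, $\log^*N_0(\alpha,\alpha^4)=\Theta(\sqrt{\log(1/\alpha)})$ if and only if Behrend's bound is optimal up to the constant in the exponent.

Theorem \ref{th:poly} comes from an asymptotic formula. All logarithms are in base $2$. For a finite set $T$ of integers, let $t(T)$ be the number of $(x,y,z)\in T^3$ with $x+z=2y$, trivial solutions included. For $\ell\ge0$ define
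\[
\rho(\ell)=\inf\left\{\log\frac{M}{|T|}:\ M\ge1,\ \emptyset\ne T\subset[M],\ t(T)\le2^{-\ell}M^2\right\}.
\]
Thus $2^{-\rho(\ell)}$ is the density above which the conclusion of Varnavides' theorem holds with proportion $2^{-\ell}$. Put
\[
H(\alpha,\beta)=\int_{\log(\alpha^3/\beta)}^{\log(\alpha/\beta)}\frac{d\ell}{2\rho(\ell)+1}.
\]
Our main theorem says that $N_0(\alpha,\beta)$ is a tower of height $(1+o(1))H(\alpha,\beta)+O(1)$ with $1/\alpha$ on top.

\begin{theorem}\label{th:main}
For every $\gamma>0$ there is $C_\gamma$ such that, for all $0<\alpha\le1/2$ and $0<\beta\le\alpha^3/2$,
\[
\big|\log^*N_0(\alpha,\beta)-\log^*(1/\alpha)-H(\alpha,\beta)\big|\le\gamma H(\alpha,\beta)+C_\gamma.
\]
\end{theorem}

Substituting \eqref{eq:r3} gives explicit bounds.

\begin{corollary}\label{cor:explicit}
For all $0<\alpha\le1/2$ and $0<\beta\le\alpha^3/2$,
\[
\log^*(1/\alpha)+\frac{c\log(1/\alpha)}{\sqrt{\log(1/\beta)}}-C\ \le\ \log^*N_0(\alpha,\beta)\ \le\ C\big(\log(1/\alpha)\big)^{8/9}.
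\]
\end{corollary}

So towers of unbounded height are needed whenever $\beta=\alpha^{o(\log(1/\alpha))}$, which is all the way down to the scale of Behrend's example. To our knowledge, no tower-type lower bound was previously known in the integers for any $\beta\le\alpha^3/2$. For $\beta=\alpha^3/2$, the upper bound of \cite{FPZ} has height $O(\log(1/\alpha))$, so the upper bound is new as well. A four-term progression contains a three-term progression with the same difference. Hence our lower bounds also hold for the four-term popular difference theorem of Green and Tao \cite{GT}.

Combining our results with the lower bound of \cite{FPZ} gives the order of the height for every $\beta$.

\begin{theorem}\label{th:all}
There is $\alpha_1>0$ such that, for all $0<\alpha\le\alpha_1$ and $0<\beta<\alpha^3$,
\[
\log^*N_0(\alpha,\beta)=\Theta\left(\log^*\frac1\alpha+H(\alpha,\beta)+\log\frac{\alpha^3}{\alpha^3-\beta}\right).
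\]
\end{theorem}

We do not improve the known bounds on $r_3$ or $\rho$. The gap in Corollary \ref{cor:explicit} is inherited from \eqref{eq:r3}, and any better exponent there can be substituted directly. For $\beta$ very close to $\alpha^3$ we obtain the height only up to a constant factor, and for four-term progressions we prove no upper bound.

\subsection{Detailed statement of results}

The two halves of Theorem \ref{th:main} are as follows. The upper bound holds for all $\beta<\alpha^3$.

\begin{theorem}[Upper bound for intervals]\label{th:upper}
For every $\gamma>0$ there is $C_\gamma$ such that, for $0<\alpha\le1/2$, $0<\beta<\alpha^3$ and $\epsilon=\alpha^3-\beta$,
\[
\log^*N_0(\alpha,\beta)\le\log^*(1/\alpha)+(1+\gamma)H(\alpha,\beta)+3\log(\alpha^3/\epsilon)+C_\gamma.
\]
\end{theorem}

\begin{theorem}[Lower bound for intervals]\label{th:lower}
For every $0<\gamma<1$ there is $C_\gamma$ such that, for $0<\alpha\le1/2$ and $0<\beta\le\alpha^3/2$,
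\[
\log^*N_0(\alpha,\beta)\ge\log^*(1/\alpha)+(1-\gamma)H(\alpha,\beta)-C_\gamma.
\]
\end{theorem}

\noindent\textbf{Organization.} Section \ref{sec:prelim} fixes notation and records the properties of $\rho$ that we need. Section \ref{sec:overview} describes the two arguments and their sources. Theorem \ref{th:upper} is proved in Section \ref{sec:upper}. Section \ref{sec:prep} prepares the model sets for the lower bound, and Section \ref{sec:product} assembles them in a product of cyclic groups. In Section \ref{sec:intervals} we pass to intervals and deduce the remaining statements. A sampling lemma is proved in the appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

\noindent\textbf{Averages and constants.} We write $\E$ for the average over a finite set and $\EE$ for the expectation of a random variable. The letters $c,C$ denote positive absolute constants, and $C_\gamma$ denotes a constant depending only on $\gamma$. Their values may change from line to line.

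\smallskip
\noindent\textbf{Towers.} Let $\tower(0)=1$ and $\tower(k+1)=2^{\tower(k)}$, so that $\log^*x$ is the least $k$ with $x\le\tower(k)$. We have $\log^*(2^x)=\log^*x+1$ for $x>0$. Replacing $x\ge2$ by a fixed power or multiple of $x$ changes $\log^*x$ by $O(1)$.

\smallskip
\noindent\textbf{Fourier transform and densities.} For $f\colon\ZZ_N\to\RR$, let $\wh f(r)=\E_xf(x)e(-rx/N)$, where $e(u)=\exp(2\pi iu)$. Define
\[
\Lambda_d(f)=\E_xf(x)f(x+d)f(x+2d),\qquad\Lambda(f)=\E_d\Lambda_d(f).
\]
For a function $G$ on $[M]$, let $t(G)=\sum_{x+z=2y}G(x)G(y)G(z)$.

\smallskip
\noindent\textbf{Concentration.} We use McDiarmid's inequality \cite{McD}. Suppose $Z$ is a function of $n$ independent random variables, and changing one of them changes $Z$ by at most $b$. Then each of the events $Z\ge\EE Z+\tau$ and $Z\le\EE Z-\tau$ has probability at most $\exp(-2\tau^2/(nb^2))$.

\smallskip
\noindent\textbf{The function $\rho$.} Put
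\[
w(\ell)=2\rho(\ell)+1,\qquad I(\ell)=\int_0^\ell\frac{du}{w(u)},\qquad R(M)=\log\frac{M}{r_3(M)}.
\]
The function $w$ is nondecreasing and at least $1$, and $H(\alpha,\beta)=I(\log(\alpha/\beta))-I(\log(\alpha^3/\beta))$. The next lemma is standard in substance. Its second part is a form of Varnavides' argument.

\begin{lemma}\label{lem:rho}
For $\ell,u\ge0$ and positive integers $M$, the following hold.
\begin{enumerate}
\item\label{it:sub} $\rho(\ell+u)\le\rho(\ell)+\rho(u)+1$. In particular, $w(2\ell)\le3w(\ell)$.
\item\label{it:R} $\rho(\log M)\le R(M)\le\rho(2\log M)+3$. In particular, $w(\log M)=\Theta(R(M)+1)$.
\item\label{it:size} $c\ell^{1/9}\le w(\ell)\le C(1+\sqrt\ell)$.
\item\label{it:cont} $w(\ell+u)\le w(\ell)+C(1+\sqrt u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:sub}) Given $T\subset[M]$ and $T'\subset[M']$, let $T''=\{x+2M(x'-1):x\in T,\ x'\in T'\}\subset[2MM']$. Since $|x+z-2y|<2M$ for $x,y,z\in[M]$, we have $t(T'')=t(T)t(T')$. Also $|T''|=|T||T'|$.

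(\ref{it:R}) A progression-free set $T\subset[M]$ has $t(T)=|T|\le M$, which gives the first inequality. For the second, let $T\subset[M']$ be nonempty with $t(T)\le(M'/M)^2$. Then $M'\ge M$. Take a prime $p$ with $2M'<p\le4M'$, so that $T$ has exactly $t(T)$ solutions of $x+z=2y$ modulo $p$. Choose $x\in\ZZ_p$ and $h\in\ZZ_p\setminus\{0\}$ uniformly and independently, and let $X=\{j\in[M]:x+jh\in T\}$. Then $\EE|X|\ge M|T|/(4M')$.

There are at most $M^2/4$ increasing three-term progressions in $[M]$. Each lies in $X$ with probability at most $t(T)/(p(p-1))\le1/(4M^2)$. Deleting one point from each progression in $X$ shows that $\EE|X|\le r_3(M)+1/16\le2r_3(M)$. Hence $|T|/M'\le8r_3(M)/M$.

Part (\ref{it:size}) follows from (\ref{it:R}) and \eqref{eq:r3}. Part (\ref{it:cont}) follows from (\ref{it:sub}) and (\ref{it:size}).
\end{proof}

\section{Overview of strategy}\label{sec:overview}

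Both arguments follow the \emph{mean cube density} $b=\E f^3$ of a function $f$ of mean $\alpha$ through a sequence of finer and finer scales. This quantity was introduced for this purpose by Fox and Pham \cite{FPI}. It starts at $\alpha^3$ and cannot exceed $\alpha$, so $\ell=\log(b/\beta)$ runs between the two limits of the integral $H$. We show that each new scale costs one exponential and advances $\ell$ by $(1+o(1))w(\ell)$. The number of scales is then $(1+o(1))H$.

\subsection{Upper bound}

Suppose $A$ has no nonzero $\beta$-popular difference. We smooth $1_A$ along Bohr sets of growing rank to get functions $f_0,f_1,\dots$ with mean cube densities $b_0,b_1,\dots$. In \cite{FPZ}, Schur's inequality is used to show that $b_i$ moves away from $\alpha^3$ at a geometric rate. We use that argument for the first few steps.

Once $b_i$ is much larger than $\beta$, a much larger increment is available. At the scale where $f_i$ is nearly constant, the progression density of $f_{i+1}$ is smaller than the expected value $b_i$ by a factor $2^\ell$. This forces $f_{i+1}$ to be concentrated on a set of relative density about $2^{-\rho(\ell)}$, and so $b_{i+1}$ is at least about $2^{2\rho(\ell)}b_i$. In vector spaces, Fox and Pham \cite{FPII} obtain such an increment by applying the removal lemma inside each coset of a subspace.

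Here there are no cosets, and counting progressions inside a Bohr set would lose a factor depending on its rank. We instead prove an inequality for functions on a single arithmetic progression (Lemma \ref{lem:local}). It is linear in the three quantities of interest, so it can be averaged over progressions whose difference comes from a Bohr set, with no loss in the rank. The constant $2$ in $w=2\rho+1$ survives this step.

\subsection{Lower bound}

We prove the following functional statement and then sample a set from it.

\begin{theorem}[Lower bound for products of prime cyclic groups]\label{th:product}
For every $0<\gamma<1$ there is $C_\gamma$ such that the following holds. Let $0<\alpha\le1/2$ and $0<\beta\le\alpha^3/2$, and let $s$ be a positive integer with $s\le(1-\gamma)H(\alpha,\beta)-C_\gamma$. Then there are a product $n$ of $s$ distinct odd primes and a function $f\colon\ZZ_n\to[0,1]$ such that
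\[
n\ge(2/\beta)^5,\qquad\log^*n\ge\log^*(1/\beta)+s-C,\qquad\E f=2\alpha,
\]
and $\Lambda_d(f)\le\beta/2$ for every $d\ne0$.
\end{theorem}

The framework is the random modification of \cite{FPI,FPII,FPZ}. To pass from $\ZZ_n$ to $\ZZ_n\times\ZZ_m$, one places an independent random affine image of a model function on the fibers. In \cite{FPZ}, a small fraction of the fibers receive a mild perturbation. Here, as in \cite{FPII}, every fiber in the support is thinned drastically.

Our model is a nearly extremal set in the definition of $\rho$, about which we assume nothing. In particular we do not have the Fourier sparsity used in \cite{FPZ}. We avoid the need for it by starting with a progression-free set modulo a prime of size $\beta^{-O(1)}$. From then on there are enough fibers for one concentration inequality to control every difference. This first level uses only a negligible part of the integral $H$.

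\section{Upper bound}\label{sec:upper}

Throughout this section, $A\subset[N]$ has no nonzero $\beta$-popular difference, and $f=1_A$ is regarded as a function on $\ZZ_N$. Let $\|u\|$ denote the distance from $u\in\RR$ to the nearest integer. For an integer $d$, at most $2|d|$ values $x\in[N]$ have $x+2d\notin[N]$. Hence
\begin{equation}\label{eq:wrap}
\Lambda_d(f)\le\beta+2\|d/N\|\qquad\text{for all }d\in\ZZ_N\setminus\{0\}.
\end{equation}

\subsection{Bohr sets}

Fix an integer $D_0\ge100$, and let $D_{i+1}=2^{D_i^3}$. Then
\begin{equation}\label{eq:growth}
D_{i+1}\ge D_i^{6D_i^2+8}.
\end{equation}
Also $4D_{i+1}^3\le2^{4D_i^3}$, so $\log^*D_s\le\log^*D_0+s+C$. Define
\[
S_i=\{1\}\cup\{r\in\ZZ_N:|\wh f(r)|\ge1/D_i\},\qquad\|x\|_i=\max_{r\in S_i}\|rx/N\|.
\]
By Parseval's identity, $|S_i|\le D_i^2+1$. Each $\|\cdot\|_i$ is symmetric and subadditive, and $\|x\|_i\le\|x\|_{i+1}$. By the pigeonhole principle, for every positive integer $k$,
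\begin{equation}\label{eq:bohr}
|\{x:\|x\|_i\le1/k\}|\ge k^{-|S_i|}N.
\end{equation}

We smooth with exponential weights, in the manner of Green \cite{Green}. Let $\nu_i$ be the probability distribution on $\ZZ_N$ proportional to $\exp(-D_i^4\|y\|_i)$, and put
\[
f_i(x)=\sum_y\nu_i(y)f(x+y),\qquad b_i=\E f_i^3.
\]
Then $0\le f_i\le1$ and $(\E f)^3\le b_i\le\E f$.

\begin{lemma}\label{lem:smooth}
The following hold for every $i$.
\begin{enumerate}
\item\label{it:tail} $\nu_i(\{y:\|y\|_i>1/D_i\})\le1/D_i$.
\item\label{it:lip} $|f_i(x+v)-f_i(x)|\le2D_i^4\|v\|_i$ for all $x,v$.
\item\label{it:four} $|\wh f(r)-\wh{f_i}(r)|\le9/D_i$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=D_i$. By \eqref{eq:bohr}, we have $\sum_y\exp(-D^4\|y\|_i)\ge D^{-4|S_i|}N/3$. So the measure in (\ref{it:tail}) is at most $3D^{4(D^2+1)}\exp(-D^3)\le1/D$.

For (\ref{it:lip}), put $u=D^4\|v\|_i$. We may assume $u\le1$. The ratio $\nu_i(y-v)/\nu_i(y)$ lies between $\exp(-u)$ and $\exp(u)$, so $\sum_y|\nu_i(y-v)-\nu_i(y)|\le2u$.

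For (\ref{it:four}), note that $\wh{f_i}(r)=\wh f(r)\sum_y\nu_i(y)e(ry/N)$. If $r\notin S_i$, then $|\wh f(r)|<1/D$. If $r\in S_i$, then by (\ref{it:tail}) the sum is within $(2\pi+2)/D$ of $1$.
\end{proof}

The next lemma says that averaging $f_{i+1}$ over short shifts leaves at least the mean cube density of $f_i$, up to a small error.

\begin{lemma}\label{lem:jensen}
Let $v$ be a random element of $\ZZ_N$ that always satisfies $\|v\|_i\le2D_i^{-5}$. Then
\[
\E_x\big(\EE f_{i+1}(x+v)\big)^3\ge b_i-21/D_i.
\]
\end{lemma}

\begin{proof}
Let $F(x)=\EE f_{i+1}(x+v)$ and $F'(x)=\sum_y\nu_i(y)F(x+y)$. By convexity, $\E F^3\ge\E F'^3$. We have $F'(x)=\EE f_i(x+v+y')$, where $y'$ has distribution $\nu_{i+1}$ and is independent of $v$. By Lemma \ref{lem:smooth}(\ref{it:tail}), we have $\|y'\|_i\le1/D_{i+1}\le D_i^{-5}$ except with probability at most $1/D_i$. Lemma \ref{lem:smooth}(\ref{it:lip}) then gives $|F'-f_i|\le7/D_i$ pointwise, so $\E F'^3\ge b_i-21/D_i$.
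\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

We first transfer the bound \eqref{eq:wrap} from $f$ to $f_{i+1}$, on average over a Bohr set. Let $B_i=\{x:\|x\|_i\le D_i^{-6}\}$.

\begin{lemma}[Counting lemma]\label{lem:count}
Suppose $N\ge D_{i+1}$. Let $h=h_1-h_2$, where $h_1,h_2$ are independent uniform elements of $B_i$. For every integer $m$ with $1\le|m|\le D_i$,
\[
\EE\Lambda_{mh}(f_{i+1})\le\beta+41/D_i.
\]
\end{lemma}

\begin{proof}
Write $D=D_i$. By \eqref{eq:bohr} and \eqref{eq:growth},
\begin{equation}\label{eq:Bsize}
|m|N/|B_i|\le D^{6D^2+7}\le D_{i+1}/D.
\end{equation}
Multiplication by $m$ is at most $|m|$-to-one on $\ZZ_N$, so $mh=0$ with probability at most $|m|/|B_i|\le1/D$. Since $1\in S_i$, we have $\|mh/N\|\le2D^{-5}$. So \eqref{eq:wrap} gives $\EE\Lambda_{mh}(f)\le\beta+2/D$.

Let $\phi(u)=\EE e(uh/N)=|\E_{y\in B_i}e(uy/N)|^2$. By Parseval's identity, $\sum_u\phi(u)=N/|B_i|$. For any $F_0,F_1,F_2\colon\ZZ_N\to[-1,1]$, Fourier expansion gives
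\[
\EE\,\E_xF_0(x)F_1(x+mh)F_2(x+2mh)=\sum_u\phi(mu)\sum_r\wh{F_0}(r-u)\wh{F_1}(u-2r)\wh{F_2}(r).
\]
The map $r\mapsto2r$ is at most two-to-one. By Cauchy--Schwarz and Parseval, the inner sum is therefore at most $\sqrt2\max_r|\wh{F_j}(r)|$ in absolute value, for each $j\in\{0,1,2\}$. Also $\sum_u\phi(mu)\le|m|N/|B_i|$. Replace $f$ by $f_{i+1}$ in one position at a time. By Lemma \ref{lem:smooth}(\ref{it:four}) and \eqref{eq:Bsize},
\[
|\EE\Lambda_{mh}(f)-\EE\Lambda_{mh}(f_{i+1})|\le3\sqrt2\cdot\frac9{D_{i+1}}\cdot\frac{D_{i+1}}D\le\frac{39}D.\qedhere
\]
\end{proof}

The function $\rho$ enters through the following inequality.

\begin{lemma}\label{lem:local}
For every $G\colon[M]\to[0,\infty)$ and every $\ell\ge0$,
\[
(\E G)^3\le4\cdot2^\ell\,\frac{t(G)}{M^2}+4\cdot2^{-2\rho(\ell)}\,\E G^3.
\]
\end{lemma}

\begin{proof}
We may assume that $G$ is not identically zero, so that $t(G)>0$. Define $\tau>0$ by $\tau^3=2^\ell t(G)/M^2$, and let $T=\{j:G(j)>\tau\}$. Then $t(T)\le t(G)/\tau^3=2^{-\ell}M^2$, so $|T|\le2^{-\rho(\ell)}M$. By H\"older's inequality,
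\[
\E G\le\tau+\E[G1_T]\le\tau+2^{-2\rho(\ell)/3}(\E G^3)^{1/3}.
\]
Now use $(u+v)^3\le4u^3+4v^3$.
\end{proof}

\begin{proposition}[Mean cube density increments]\label{prop:inc}
Suppose $N\ge D_{i+1}$, and let $\eta=100/D_0$. Then
\begin{equation}\label{eq:inc1}
b_{i+1}\ge2b_i-\beta-\eta,
\end{equation}
and for every $\ell\ge0$,
\begin{equation}\label{eq:inc2}
b_i\le4\cdot2^\ell(\beta+\eta)+4\cdot2^{-2\rho(\ell)}b_{i+1}+\eta.
\end{equation}
\end{proposition}

\begin{proof}
Write $D=D_i$ and $g=f_{i+1}$, and let $h=h_1-h_2$ be as in Lemma \ref{lem:count}.

For \eqref{eq:inc1} we follow \cite{FPZ}. Schur's inequality states that, for $p,q,r\ge0$,
\[
3pqr\ge p^2q+q^2p+q^2r+r^2q+p^2r+r^2p-p^3-q^3-r^3.
\]
Apply it to $g(x),g(x+h),g(x+2h)$, and average over $x$ and $h$. Since $h$ has a symmetric distribution, each of the six mixed terms averages to $\EE\,\E_xg(x)^2g(x+mh)$ with $m\in\{1,2\}$. By independence, convexity and Lemma \ref{lem:jensen},
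\begin{align*}
\EE\,\E_xg(x)^2g(x+mh)&=\E_x\Big[\EE\big[g(x+mh_2)^2\big]\cdot\EE\big[g(x+mh_1)\big]\Big]\\
&\ge\E_x\big(\EE g(x+mh_1)\big)^3\ge b_i-21/D.
\end{align*}
Hence $\EE\Lambda_h(g)\ge2b_i-b_{i+1}-42/D$, and Lemma \ref{lem:count} gives \eqref{eq:inc1}.

For \eqref{eq:inc2}, apply Lemma \ref{lem:local} to the function $G(j)=g(x+jh)$ on $[D]$, and average over $x$ and $h$. There are three terms to estimate.

First, apply Lemma \ref{lem:jensen} with $v=jh$, where $j$ is uniform in $[D]$. Together with convexity, it shows that the average of $(\E G)^3$ is at least $b_i-21/D$. Second, the average of $\E G^3$ is $b_{i+1}$. Third, $t(G)$ is a sum over at most $D^2$ progressions $(j,j+m,j+2m)$ in $[D]$. Those with $m=0$ contribute at most $D$ in total, and each of the others averages to $\EE\Lambda_{mh}(g)$. By Lemma \ref{lem:count}, the average of $t(G)/D^2$ is at most $\beta+42/D$. This proves \eqref{eq:inc2}.
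\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Write $H=H(\alpha,\beta)$ and $k=\log(1/\alpha)\ge1$, and let $\beta_1=2^{-k^9}\alpha^3$. By Lemma \ref{lem:rho}(\ref{it:size}), we have $H(\alpha,\beta_1)\le2k/w(k^9)\le C$. Since $N_0(\alpha,\beta)$ is nondecreasing in $\beta$, the case $\beta<\beta_1$ follows from the case $\beta=\beta_1$. So assume $\beta\ge\beta_1$, and set $D_0=\lceil400/\min(\beta,\epsilon)\rceil$. Then
\[
\eta\le\min(\beta,\epsilon)/4,\qquad\log^*D_0\le\log^*(1/\alpha)+\log(\alpha^3/\epsilon)+C.
\]
Let $L\ge4$ be sufficiently large in terms of $\gamma$, and put
\[
i_0=\lceil2\log(\alpha^3/\epsilon)+2L\rceil,\qquad s=i_0+\lfloor(1+\gamma)(H+1)\rfloor+1.
\]
It suffices to show that $N_0(\alpha,\beta)\le D_s$.

Suppose that $N\ge D_s$ and that $A\subset[N]$ has $|A|\ge\alpha N$ and no nonzero $\beta$-popular difference. Passing to a subset, we may assume $|A|=\lceil\alpha N\rceil$. Then $\alpha^3\le b_i\le2\alpha$ for all $i$. Put $\ell_i=\log(b_i/\beta)$.

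Since $b_i-\beta\ge\epsilon\ge4\eta$, inequality \eqref{eq:inc1} gives $b_{i+1}-\beta\ge\frac32(b_i-\beta)$ for $i<s$. Thus $b_i-\beta\ge2^{i/2}\epsilon$, and so $\ell_i\ge L$ for $i_0\le i\le s$.

For $i_0\le i<s$, apply \eqref{eq:inc2} with $\ell=\ell_i-4$. The first and last terms on its right side add up to at most $5b_i/16+b_i/64<b_i/2$. Hence $b_{i+1}\ge2^{2\rho(\ell_i-4)-3}b_i$. By Lemma \ref{lem:rho}(\ref{it:cont}), this gives
\[
\ell_{i+1}\ge\ell_i+w(\ell_i)-C.
\]
The same lemma shows that $w\le w(\ell_i)+C\sqrt{w(\ell_i)}$ on $[\ell_i,\ell_i+w(\ell_i)]$. Since $w(L)$ is large in terms of $\gamma$,
\[
I(\ell_{i+1})-I(\ell_i)\ge\frac{w(\ell_i)-C}{w(\ell_i)+C\sqrt{w(\ell_i)}}\ge\frac1{1+\gamma}.
\]
Summing over $i$ gives $I(\ell_s)-I(\ell_{i_0})>H+1$. But $\ell_{i_0}\ge\log(\alpha^3/\beta)$ and $\ell_s\le\log(\alpha/\beta)+1$, so this difference is at most $H+1$. This is a contradiction.
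\end{proof}

\section{Lower bound construction: preparations}\label{sec:prep}

The sets that nearly attain the infimum in the definition of $\rho$ might live in intervals of uncontrolled length. We need comparable sets in a cyclic group of prescribed order, and we obtain them by restricting to a random progression.

\begin{lemma}[Model sets]\label{lem:model}
There is an absolute constant $C$ such that, for every $\ell\ge0$ and every odd $m\ge2^{C(\ell+1)}$, there is a nonempty set $X\subset\ZZ_m$ whose density $\kappa=|X|/m$ satisfies
\[
2\log(1/\kappa)\le w(\ell)+C\sqrt{w(\ell)}\qquad\text{and}\qquad\Lambda(1_X)\le2^{-\ell-3}\kappa^3.
\]
\end{lemma}

\begin{proof}
Let $\ell'=\ell+C_1w(\ell)$ and $\rho'=\rho(\ell')$, where $C_1$ is a large absolute constant. By Lemma \ref{lem:rho}(\ref{it:cont}), we have $2\rho'+1\le w(\ell)+C\sqrt{C_1w(\ell)}$ with $C$ independent of $C_1$. We may therefore fix $C_1$ so that
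\begin{equation}\label{eq:ellprime}
\ell'-3\rho'-16\ge\ell+3,\qquad2\rho'+10\le w(\ell)+C\sqrt{w(\ell)}.
\end{equation}
By Lemma \ref{lem:rho}(\ref{it:size}), we have $\ell'=O(\ell+1)$, so we may assume $m\ge2^{\ell'}$.

Put $\kappa_0=2^{-\rho'-1}$. Choose $T\subset[M]$ with $|T|\ge\kappa_0M$ and $t(T)\le2^{-\ell'}M^2$, and choose a prime $p$ with $2M<p\le4M$. Let $k=(m+1)/2$. Take $x,h\in\ZZ_p$ uniformly and independently, and set
\[
X=\{j\in[k]:x+jh\in T\pmod p\}.
\]
We regard $X$ as a subset of $\ZZ_m$. Since $2k-2<m$, we have $\Lambda(1_X)=t(X)/m^2$. Also $\EE\kappa=k|T|/(pm)\ge\kappa_0/8$.

We bound $\EE t(X)$ by considering the progressions $(j,j+u,j+2u)$ in $[k]$. If $p\nmid u$, then $(x+jh,uh)$ is uniform on $\ZZ_p^2$, so the progression lies in $X$ with probability $t(T)/p^2$. There are at most $k^2$ such progressions. If $u$ is a nonzero multiple of $p$, the probability is $|T|/p\le t(T)/p$, and there are at most $k^2/p$ such progressions. The case $u=0$ contributes at most $k$. Therefore
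\[
\EE\Lambda(1_X)\le\frac{2t(T)}{p^2}+\frac1m\le2^{1-\ell'}.
\]

It follows that some outcome satisfies
\[
\kappa-\frac{\kappa_0}{16}\,2^{\ell'-1}\Lambda(1_X)\ge\frac{\kappa_0}{16}.
\]
For this outcome, $\kappa\ge2^{-\rho'-5}$ and $\Lambda(1_X)\le2^{6+\rho'-\ell'}\kappa\le2^{16+3\rho'-\ell'}\kappa^3$. The lemma follows from \eqref{eq:ellprime}.
\end{proof}

\section{Lower bound construction for product groups}\label{sec:product}

\subsection{The construction}

For a function $f$ on a cyclic group, write $\Lambda_{\max}(f)=\max_{d\ne0}\Lambda_d(f)$. Each level of the construction is an application of the following lemma.

\begin{lemma}[Random modification]\label{lem:modify}
Let $n$ be a sufficiently large odd integer, and let $m$ be a prime with $n<m\le2^{\sqrt n+2}$. Let $f\colon\ZZ_n\to[0,\infty)$ and $g\colon\ZZ_m\to[0,\infty)$ satisfy $\E g=1$ and $(\max f)(\max g)\le1$. Then there are $a_x\in\ZZ_m\setminus\{0\}$ and $c_x\in\ZZ_m$, for $x\in\ZZ_n$, such that the function
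\[
F(x,y)=f(x)g(a_xy+c_x)
\]
on $\ZZ_n\times\ZZ_m\cong\ZZ_{nm}$ satisfies
\[
\Lambda_{\max}(F)\le\max\big\{\Lambda_{\max}(f),\ 2\Lambda(g)\,\E f^3\big\}+n^{-1/5}.
\]
\end{lemma}

\begin{proof}
Choose all the $a_x$ and $c_x$ uniformly and independently, and fix $d=(d_1,d_2)\ne0$.

If $d_1\ne0$, then $x$, $x+d_1$ and $x+2d_1$ are distinct, because $n$ is odd. The corresponding shifts are independent, and $\E g=1$, so $\EE\Lambda_d(F)=\Lambda_{d_1}(f)$.

If $d_1=0$, then $d_2\ne0$. For each $(x,y)$, the pair $(a_xy+c_x,a_xd_2)$ is uniform on $\ZZ_m\times(\ZZ_m\setminus\{0\})$. Hence $\EE\Lambda_d(F)\le\frac m{m-1}\Lambda(g)\,\E f^3$.

The function $F$ takes values in $[0,1]$, so changing one pair $(a_x,c_x)$ changes $\Lambda_d(F)$ by at most $3/n$. By McDiarmid's inequality, $\Lambda_d(F)$ exceeds its expectation by $n^{-1/5}$ with probability at most $\exp(-\frac29n^{3/5})$. There are fewer than $n2^{\sqrt n+2}$ values of $d$, so a union bound finishes the proof.
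\end{proof}

We now choose the parameters for Theorem \ref{th:product}. Let $C_2\ge5$ be a large absolute constant, and put
\[
\lambda=\log(\alpha^3/\beta),\qquad Q=(2/\beta)^{C_2}.
\]

\smallskip
\noindent\textbf{First level.} Let $n_1=m_1$ be a prime in $[Q,4Q]$. Let $X_1$ be a largest progression-free subset of $[(m_1+1)/2]$. It is also progression-free as a subset of $\ZZ_{m_1}$. Let $\kappa_1=|X_1|/m_1$ and $\ell_1=\lambda+3+2\log(1/\kappa_1)$. By Lemma \ref{lem:rho}(\ref{it:sub}) and (\ref{it:R}),
\begin{equation}\label{eq:first}
\ell_1\le\lambda+Cw(\log(1/\beta)).
\end{equation}

\smallskip
\noindent\textbf{Later levels.} Suppose that $n_i$ and $\ell_i$ have been defined and that $\ell_i\le\log(\alpha/\beta)$. Choose a prime $m_{i+1}\in[2^{\sqrt{n_i}},2^{\sqrt{n_i}+2}]$, and let $n_{i+1}=n_im_{i+1}$. Since $n_i\ge Q$, the prime $m_{i+1}$ exceeds $n_i$ and is large enough for Lemma \ref{lem:model} with $\ell=\ell_i$. Let $X_{i+1}\subset\ZZ_{m_{i+1}}$ be the set given by that lemma, and let $\kappa_{i+1}$ be its density. Put $\ell_{i+1}=\ell_i+2\log(1/\kappa_{i+1})$, so that
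\begin{equation}\label{eq:step}
\ell_i\le\ell_{i+1}\le\ell_i+w(\ell_i)+C\sqrt{w(\ell_i)}.
\end{equation}

\subsection{Proof of Theorem \ref{th:product}}

Write $H=H(\alpha,\beta)$ and $k=\log(1/\alpha)$. We first show that $\ell_1,\dots,\ell_s$ are all defined and are at most $\log(\alpha/\beta)$.

We claim that the first level uses little of the integral:
\begin{equation}\label{eq:cheap}
I(\ell_1)-I(\lambda)\le\tfrac\gamma2H+C_\gamma.
\end{equation}
Note that $\log(1/\beta)=\lambda+3k$. If $\lambda\ge k$, then $w(\log(1/\beta))\le w(4\lambda)\le9w(\lambda)$. By \eqref{eq:first}, the left side of \eqref{eq:cheap} is then $O(1)$. If $\lambda<k$, then Lemma \ref{lem:rho}(\ref{it:size}) gives $\ell_1-\lambda\le C\sqrt k$ and $H\ge2k/w(3k)\ge c\sqrt k$. Since $1/w$ is nonincreasing,
\[
I(\ell_1)-I(\lambda)\le I(C\sqrt k)\le Ck^{4/9}\le CH^{8/9},
\]
and \eqref{eq:cheap} holds in this case too.

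By \eqref{eq:step}, we have $I(\ell_{i+1})-I(\ell_i)\le1+C/\sqrt{w(\ell_i)}$. This is at most $1+\gamma/2$ once $\ell_i$ exceeds some $L=L(\gamma)$. The steps with $\ell_i\le L$ together increase $I$ by at most $L+w(L)+C\sqrt{w(L)}$. Therefore, whenever $\ell_j$ is defined,
\[
I(\ell_j)-I(\lambda)\le\tfrac\gamma2H+(1+\tfrac\gamma2)j+C_\gamma.
\]
We have $(1+\frac\gamma2)(1-\gamma)\le1-\frac\gamma2$. So if the constant in the statement of the theorem is large enough, the right side is at most $H$ for all $j\le s$. This means that $\ell_j\le\log(\alpha/\beta)$. By induction, all $s$ levels are defined and satisfy this bound.

We now construct functions $f_i$ on $\ZZ_{n_i}$. Let $f_1=2\alpha1_{X_1}/\kappa_1$. Obtain $f_{i+1}$ from $f_i$ by Lemma \ref{lem:modify} with $g=1_{X_{i+1}}/\kappa_{i+1}$. Then $f_i$ has mean $2\alpha$ and takes only the values $0$ and $v_i=2\alpha/(\kappa_1\cdots\kappa_i)$. Hence
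\[
\E f_i^3=2\alpha v_i^2=2^{\ell_i}\beta.
\]
The bound $\ell_i\le\log(\alpha/\beta)$ gives $v_i\le1$ for all $i\le s$. So the hypotheses of Lemma \ref{lem:modify} hold at every step.

We have $\Lambda_{\max}(f_1)=0$. In the step from $f_i$ to $f_{i+1}$, Lemma \ref{lem:model} gives
\[
2\Lambda(g)\,\E f_i^3\le2\cdot2^{-\ell_i-3}\cdot2^{\ell_i}\beta=\beta/4.
\]
It follows that
\[
\Lambda_{\max}(f_s)\le\frac\beta4+\sum_{i<s}n_i^{-1/5}\le\frac\beta4+2Q^{-1/5}\le\frac\beta2.
\]

Finally, the numbers $u_i=\sqrt{n_i}/4$ satisfy $u_{i+1}\ge2^{2u_i-2}\ge2^{u_i}$. Hence $\log^*n_s\ge\log^*(1/\beta)+s-C$. We take $n=n_s$ and $f=f_s$. \qed

\section{Lower bound construction for intervals}\label{sec:intervals}

\begin{proof}[Proof of Theorem \ref{th:lower}]
A one-element subset of $[\lfloor1/\alpha\rfloor]$ shows that $N_0(\alpha,\beta)>1/\alpha$. This suffices if no positive integer $s$ satisfies the hypothesis of Theorem \ref{th:product}. Otherwise apply that theorem with the largest such $s$, and regard the resulting function $f$ as a function on $[n]$.

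A progression in $[n]$ with difference $d\ge1$ is a progression in $\ZZ_n$ with nonzero difference. So Lemma \ref{lem:sample} applies with $N=n$ and $\eta=\beta/2$. It gives a set of density at least $\alpha$ with no nonzero $\beta$-popular difference. Hence $N_0(\alpha,\beta)>n$, and the theorem follows.
\end{proof}

Theorem \ref{th:main} follows from Theorems \ref{th:upper} and \ref{th:lower}, since $\log(\alpha^3/\epsilon)\le1$ when $\beta\le\alpha^3/2$. In the remaining proofs we write $k=\log(1/\alpha)$.

\begin{proof}[Proof of Theorem \ref{th:poly} and Corollary \ref{cor:explicit}]
Since $w$ is nondecreasing,
\[
\frac{2k}{w(\log(1/\beta))}\le H(\alpha,\beta)\le I(2k).
\]
The corollary now follows from Theorem \ref{th:main} and Lemma \ref{lem:rho}(\ref{it:size}).

For $\beta=\alpha^{3+z}$, the integral $H$ runs over $[zk,(z+2)k]$. By Lemma \ref{lem:rho}(\ref{it:sub}) and (\ref{it:R}), we have $w=\Theta_z(R(M)+1)$ throughout this interval. So $H=\Theta_z(k/R(M))$ for small $\alpha$. This is $\Omega_z(\sqrt k)$, which dominates $\log^*(1/\alpha)$. Theorem \ref{th:poly} follows from Theorem \ref{th:main}.
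\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
The upper bound follows from Theorem \ref{th:upper}. For $\beta\le\alpha^3/2$, the lower bound follows from Theorem \ref{th:lower} and $N_0(\alpha,\beta)>1/\alpha$.

Now let $\beta>\alpha^3/2$, and put $\epsilon=\alpha^3-\beta$ and $\theta=\epsilon/\alpha^3$. We have $N_0(\alpha,\beta)\ge N_0(\alpha,\alpha^3/2)$ and $H(\alpha,\beta)\le H(\alpha,\alpha^3/2)+1$. Therefore
\[
\log^*N_0(\alpha,\beta)\ge c\big(\log^*(1/\alpha)+H(\alpha,\beta)\big),
\]
and $H(\alpha,\beta)\ge c\sqrt k$. It remains to prove $\log^*N_0(\alpha,\beta)\ge c\log(1/\theta)$ when $\log(1/\theta)\ge C\sqrt k$, for a large constant $C$.

We use \cite[Theorem 1.5]{FPZ}. It provides absolute constants $c_0,\alpha_0>0$ with the following property. If $0<\delta\le\alpha_0^{12}$ and $N\le\tower(c_0\log(1/\delta))$, then there is $A_0\subset[N]$ with $|A_0|\ge\alpha_0N$ that has at most $(\alpha_0^3-\delta)N$ progressions with each difference $d\ge1$.

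Take $\delta=10\theta\alpha_0^3$ and $N=\tower(\lfloor c_0\log(1/\delta)\rfloor)$, and assume $\alpha\le\alpha_0/2$. The function $f=(1+\theta)(\alpha/\alpha_0)1_{A_0}$ takes values in $[0,1]$ and has mean at least $\alpha+\epsilon$. For each $d\ge1$,
\[
\sum_xf(x)f(x+d)f(x+2d)\le(1+\theta)^3(1-10\theta)\alpha^3N\le(\beta-\epsilon)N.
\]
Since $\log(1/\epsilon)=3k+\log(1/\theta)\le(\log(1/\theta))^2$, we have $N\ge100\epsilon^{-3}$. Lemma \ref{lem:sample} with $\eta=\epsilon$ gives $N_0(\alpha,\beta)>N$, as required.
\end{proof}

\appendix
\section{Passing from functions to sets}

\begin{lemma}\label{lem:sample}
Let $0<\eta<1$ and $N\ge100\eta^{-3}$. Suppose that $f\colon[N]\to[0,1]$ satisfies $\E f\ge\alpha+\eta$ and
\[
\sum_{x\in[N-2d]}f(x)f(x+d)f(x+2d)\le(\beta-\eta)N\qquad\text{for all }1\le d<N/2.
\]
Then some $A\subset[N]$ with $|A|\ge\alpha N$ has no nonzero $\beta$-popular difference.
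\end{lemma}

\begin{proof}
Put each $x$ in $A$ independently with probability $f(x)$. For fixed $d\ge1$, the number of progressions in $A$ with difference $d$ has expectation at most $(\beta-\eta)N$. It changes by at most $3$ when one element is added or removed. By McDiarmid's inequality, $d$ is $\beta$-popular with probability at most $\exp(-\frac29\eta^2N)$. The same bound holds for the event $|A|<\alpha N$.

The differences $d$ and $-d$ have equal counts, so there are at most $N$ events to avoid. Since $\frac29\eta^2N\ge4N^{1/3}>\ln N$, with positive probability none of them occurs.
\end{proof}

\end{document}
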